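\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\Oh}{\mathcal O}
\newcommand{\h}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\vare}{\varepsilon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Distinguished Varieties as Spectral Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Agler--McCarthy sharpening of And\^o's inequality from
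matrices to commuting contractions, one of which has essential norm less
than one and no unimodular eigenvalue. For such a pair the inequality holds
on some distinguished variety exactly when the defining polynomial of some
distinguished variety annihilates the pair. Without the condition on the
norm this is false, which answers a question of Das and Sau. We find all the
polynomials for which it remains true, and all those for which it remains
true up to a factor $1+\vare$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper is about pairs of commuting contractions whose functional calculus
is controlled by a curve in the bidisk. We write $\D$ for the open unit disk,
$\T$ for the circle, $\mathbb E$ for $\C\setminus\overline\D$, and $Z_q$ for
the zero set of a polynomial $q$.

\begin{definition}
A non-constant $q\in\C[z,w]$ is {\em inner toral} if
$Z_q\subseteq\D^2\cup\T^2\cup\mathbb E^2$. We then put $V_q=Z_q\cap\D^2$ and
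$\partial V_q=Z_q\cap\T^2$.
\end{definition}

The {\em distinguished varieties} of J.~Agler and J.~E.~McCarthy are the sets
$V_q$ with $q$ square-free and inner toral; see \cite[Thm.~1.12]{AM} and
\cite{Kn}. Let $T=(T_1,T_2)$ be commuting contractions on a Hilbert space
$\h\ne\{0\}$. We say that $T$ {\em dilates to $\partial V$} if there are
commuting unitaries $U=(U_1,U_2)$ on a larger space, with joint spectrum in
$\partial V$, such that $f(T)=P_\h f(U)|_\h$ for all polynomials $f$. In that
case
\begin{equation}\label{vn}
\|f(T)\|\ \le\ \|f\|_V
\end{equation}
for all polynomials, scalar or matrix valued. For which $T$ is there such a
$V$?

T.~And\^o \cite{An} proved (\ref{vn}) with the whole bidisk in place of $V$.
Agler and McCarthy \cite[Thm.~3.1]{AM} found a distinguished $V$ whenever
$T_1$ and $T_2$ are matrices without unimodular eigenvalues. B.~K.~Das and
J.~Sarkar \cite{DS} extended this to pure contractions with finite defects,
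and S.~Sarkar \cite{SS} showed that one finite defect is enough. These
theorems say nothing about, for example, strict contractions or compact
operators on an infinite dimensional space.

There is one evident obstruction: if (\ref{vn}) holds on $V_q$, then $q(T)=0$.
The {\em constrained And\^o dilation problem} of Das and H.~Sau \cite{DSau}
asks for a converse. If $T$ is annihilated by a polynomial that defines a
distinguished variety, does it lift to commuting isometries annihilated by
another such polynomial? (The variety must be allowed to grow, as an example
of M.~Dritschel, M.~Jury and S.~McCullough \cite{DJM} shows.) S.~Pal and
N.~Tomar \cite{PT} gave equivalent formulations, and the problem is listed as
open in \cite{JS}.

Our first main result, Theorem~\ref{main}, is that the converse holds for
square-free $q$ if one of the operators has essential norm less than $1$ and
no unimodular eigenvalue. Nothing is assumed about the other contraction, and
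both defects may be infinite. For matrices the conditions on $q$ and on the
essential norm hold automatically, so the theorem of Agler and McCarthy is a
special case.

One would like to drop the condition on the essential norm. Our second main
result, Theorem~\ref{neg}, shows that this cannot be done. The problem of Das
and Sau has a positive answer for all pairs annihilated by an inner toral $q$
if and only if $V_q$ is the graph of a finite Blaschke product. For any other
$q$, a direct sum of $2$-by-$2$ matrices is a counterexample.

The third result, Theorem~\ref{eps}, concerns how much is lost. If $q$ has no
singularities on $\T^2$, then for each $\vare>0$ a single distinguished
variety gives (\ref{vn}), up to a factor $1+\vare$, for {\em all} commuting
contractions annihilated by $q$. If $q$ has a singularity on $\T^2$, this
fails. The closest earlier result is G.~Knese's bounded extension theorem
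\cite[Thm.~2.20]{Kn}, which for smooth boundaries gives a constant depending
on $q$.

Several tools are borrowed. The colligations of Section~\ref{secmain} come from
\cite{AM,DS}, and we use them in the form given by the Berger--Coburn--Lebow
model \cite{BCL,DSS}. Lemma~\ref{coll} is close to the description of
algebraic pairs of isometries in \cite{AKM}. The use of balanced pairs of
points in Section~\ref{secneg} comes from \cite{AM03}.

\section{Boundary Traces}\label{sectr}

Let $q$ be inner toral, of degree $N$ in $z$ and $M$ in $w$. No line $z=$
const or $w=$ const lies in $Z_q$. For $z$ in $\D$ the roots of $q(z,\cdot)$
are in $\D$, and for $z$ in $\T$ they are in $\T$. So the coefficient $a(z)$ of
$w^M$ has no zeros in $\overline\D$, and $\partial V_q\subseteq\overline{V_q}$.
The same holds with the variables exchanged.

For the rest of this section $q$ is square-free. Its reflection
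$z^Nw^M\overline{q(1/\bar z,1/\bar w)}$ vanishes on $\partial V_q$, and so is a
constant multiple of $q$. We normalize $q$ so that
\begin{equation}\label{sym}
q=z^Nw^M\bar q\qquad\text{on }\T^2.
\end{equation}
Near a point $z_0$ of $\T$, the roots of $q(z,\cdot)$ are analytic functions
$\phi_1,\dots,\phi_M$, the {\em branches} of $q$, and
$z_0\phi_i'(z_0)/\phi_i(z_0)>0$. To see this, pass to half-planes. A Puiseux
series all of whose determinations are real on both sides of $z_0$ has only
integer powers, and a real analytic germ that preserves the upper half-plane
has positive derivative.

Let $\Oh$ and $\A$ be the algebras of functions holomorphic near $\overline\D$
and $\overline\D{}^2$. By Weierstrass division, each $f$ in $\A$ is congruent
modulo $q\A$ to a sum $\sum_{i<M}f_i(z)w^i$ with $f_i\in\Oh$. For commuting
contractions, $f(T)$ is defined by the Taylor series. Let $dm$ be normalized
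arc length on $\T$. For a function $F$ on $\partial V_q$, put
$$
\Tr F(z)=\sum_{q(z,w)=0}F(z,w),\qquad \int F\,d\mu=\int_\T\Tr F\,dm .
$$
Functions on $\partial V_q$ need only be defined off a finite set.

\begin{lemma}\label{dual}
There are bounded functions $\psi_1,\dots,\psi_M$ on $\partial V_q$ and integers
$\kappa_j$ such that $\psi_j=z^{\kappa_j}\overline{\psi_j}$, the matrix
$B=(\Tr[w^i\psi_j])_{0\le i<M,\,1\le j\le M}$ has entries in $\Oh$, and $B(z)$
is invertible for all $z\in\D$.
\end{lemma}

\bp
By the residue theorem, $\Tr[w^l/q_w]$ is the coefficient of $w^{-1}$ in the
expansion of $w^l/q$ at $w=\infty$. It lies in $\Oh$, is $0$ for $0\le l<M-1$,
and is $1/a$ for $l=M-1$. So the matrix $(\Tr[w^{i+j}/q_w])_{0\le i,j<M}$ is
invertible over $\Oh$. As $q_w$ has leading coefficient $Ma$, this remains
true if $w^{M-1}/q_w$ is replaced by $q_w/q_w=1$.

The resultant of $q$ and $q_w$ is a non-zero polynomial in $z$ lying in the
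ideal $(q,q_w)$. Let $\Delta$ be the product of its linear factors with zeros
on $\T$, normalized so that $\Delta=z^{\deg\Delta}\overline\Delta$ on $\T$.
Then $\Delta/q_w$ is bounded on $\partial V_q$. Differentiating (\ref{sym})
gives $\overline{q_w}=-z^{-N}w^{2-M}q_w$ on $\partial V_q$. Hence, with
$\kappa=\deg\Delta-N$, the map $\psi\mapsto z^\kappa\bar\psi$ is a
conjugate-linear involution of the span of $\Delta w^j/q_w$, $0\le j\le M-2$.
Take $\psi_1,\dots,\psi_{M-1}$ to be a basis of fixed vectors, and $\psi_M=1$.
\ep

We shall enlarge $V_q$ by the following curves. Let
$p(w)=w\,q(0,w)/a(0)$, let $\tilde p(w)=w^{M+1}\overline{p(1/\bar w)}$, and put
$$
\theta=(p/\tilde p)^n,\qquad W_n=\{(z,w)\in\D^2:\theta(w)=z^n\}.
$$
Then $\theta$ is a finite Blaschke product divisible by $w^n$, and $W_n$ is the
distinguished variety defined by $p^n-z^n\tilde p^{\,n}$. The space
$K_\theta=H^2\ominus\theta H^2$ consists of the polynomials of degree less than
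$n(M+1)$, divided by $\tilde p^{\,n}$. It contains $1,w,\dots,w^{n-1}$.

\begin{lemma}\label{div}
Each $f$ in $\A$ can be written as
$$
f=R+(\theta(w)-z^n)g=R+z^n\sum_{i<M}h_i(z)w^i+qg',
$$
where $R\in\Oh\otimes K_\theta$, $h_i\in\Oh$ and $g,g'\in\A$.
\end{lemma}

\bp
For the first form, divide $f\tilde p^{\,n}$ by $p^n-z^n\tilde p^{\,n}$, which
is monic in $w$. Since $q(0,w)$ lies in the ideal $(z,q)$, the function
$\theta-z^n$ lies in $z^n\A+q\A$. Division by $q$ now gives the second form.
\ep

For $z\in\T$, let $\sigma_z$ have mass $1/|\theta'(w)|$ at each solution of
$\theta(w)=z^n$. By D.~Clark's theorem \cite{Cl}, restriction is a unitary map
of $K_\theta$ onto $L^2(\sigma_z)$. The map $e\mapsto\theta\bar e$ is an
antiunitary involution of $K_\theta\ominus\C$, so this space has an orthonormal
basis $\{e_\alpha\}$ with $\theta\bar e_\alpha=e_\alpha$ on $\T$. There are
$O(n)$ basis vectors, and on $\T$
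\begin{equation}\label{ker}
1+\sum_\alpha|e_\alpha|^2=|\theta'|=O(n).
\end{equation}

\section{Strict Contractions}

We write $r(\cdot)$ for spectral radius. Suppose $q$ is inner toral, $T$ is a
commuting pair of contractions with $q(T)=0$, and $r(T_2)<1$. Applying the
characters of the Banach algebra generated by $T$, we get $r(T_1)<1$ too. Fix
$\vartheta<1$ with $\|T_1^j\|=O(\vartheta^j)$, and let $D=(I-T_1^*T_1)^{1/2}$.
For a bounded analytic function $K=\sum K_jz^j$ with values in $B(\h)$, define
$$
\ev K=\sum_{j\ge0}K_jDT_1^j .
$$
Then $\|\ev K\|\le C\|K\|_\infty$, and $\ev(gK)=(\ev K)\,g(T_1)$ for $g\in\Oh$.
If $\ev K'=DS$ and $S$ commutes with $T_1$, then $\ev(KK')=(\ev K)S$. For a
function on $\T$, a star denotes the pointwise adjoint.

\begin{lemma}\label{lift}
(a) There are an integer $k$ and a bounded linear map $L$ from $B(\h)$ to the
polynomials of degree at most $k$, such that $\ev L(Y)=Y$.

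(b) For all large $\nu$, each $Y\in B(\h)$ is $\ev S$ for a polynomial $S$ with
$S=z^\nu S^*$ on $\T$ and $\|S\|_\infty\le C\|Y\|$. Here $C$ is independent of
$\nu$.

(c) Let $X(z)=D(I-\bar zT_1)^{-1}$. If $\ev K=DS$ and $S$ commutes with $T_1$,
then $\int_\T X^*KX\,dm=S$.
\end{lemma}

\bp
(a) Choose $k$ with $\|T_1^k\|<1$, and let
$$
L(Y)=\sum_{j<k}z^j\,Y(I-T_1^{*k}T_1^k)^{-1}T_1^{*j}D .
$$

(b) The polynomial $z^\nu L(Y)^*$ is divisible by $z^{\nu-k}$. So the
real-linear map $Y\mapsto\ev(L(Y)+z^\nu L(Y)^*)$ is within $O(\vartheta^\nu)$ of
the identity, and can be inverted.

(c) The integral is
$\sum_lT_1^{*l}D(\ev K)T_1^l=\sum_lT_1^{*l}D^2T_1^lS=S$.
\ep

\begin{prop}\label{strict}
Let $q$ be square-free and inner toral. Let $T$ be a commuting pair of
contractions with $q(T)=0$ and $\|T_2\|<1$. Then $T$ dilates to
$\partial(V_q\cup W_n)$ for all large $n$.
\end{prop}

\bp
We shall construct bounded positive $B(\h)$-valued functions $G^0$ on
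$\partial V_q$ and $G^1$ on $\partial W_n$ such that, for every $f\in\A$,
\begin{equation}\label{goal}
\LL f(z):=\Tr[fG^0](z)+\int fG^1\,d\sigma_z\ \text{ is analytic, and }\
\ev\LL f=Df(T).
\end{equation}
Given this, Lemma~\ref{lift}(c) shows that $\int X^*(\LL f)X\,dm=f(T)$. So
$$
x\ \mapsto\ (G^0)^{1/2}Xx\oplus(G^1)^{1/2}Xx
$$
is an isometry of $\h$ into $L^2(\mu;\h)\oplus L^2(d\sigma_z\,dm;\h)$, and the
coordinate multiplications on that space are the required unitaries.

The map $\LL$ is $\Oh$-linear. By Lemma~\ref{div}, it is enough to arrange
(\ref{goal}) for $f=1$ and $f=e_\alpha$, and to have, for $0\le i<M$,
\begin{equation}\label{goal0}
\Tr[z^nw^iG^0]\ \text{ analytic, and }\ \ev\Tr[z^nw^iG^0]=DT_1^nT_2^i .
\end{equation}
Indeed $f=R$ on $\partial W_n$, so
$\LL f=\LL R+\sum h_i\Tr[z^nw^iG^0]$, while
$f(T)=R(T)+\sum h_i(T_1)T_1^nT_2^i$.

Call a quantity {\em negligible} if it tends to zero geometrically in $n$,
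uniformly in all other variables and indices. A power of $n$ times a negligible
quantity is negligible.

(Step 1.) We construct $G^0$. Let $\psi_j,\kappa_j,B$ be as in
Lemma~\ref{dual}, and let $t_i=\Tr w^i\in\Oh$. For $0\le\delta\le1$, put
$$
Y_j=\sum_{i<M}DT_1^n\big(T_2^i-\delta t_i(T_1)\big)(B^{-1})_{ji}(T_1).
$$
This makes sense because $r(T_1)<1$, and $\|Y_j\|=O(\vartheta^n)$ uniformly in
$\delta$. By Lemma~\ref{lift}(b), choose polynomials $S_j$ of norm
$O(\vartheta^n)$ with $S_j=z^{2n-\kappa_j}S_j^*$ and $\ev S_j=Y_j$. Set
$$
G^0=\delta I+z^{-n}\sum_j\psi_jS_j .
$$
Each term is self-adjoint. Moreover
$\Tr[z^nw^iG^0]=\delta z^nt_iI+\sum_jB_{ij}S_j$, so (\ref{goal0}) holds. The sum
in $G^0$ has norm at most $C_1\vartheta^n$, with $C_1$ independent of $\delta$
and $n$. Take $\delta=C_1\vartheta^n$. Then $G^0$ is positive and negligible.

(Step 2.) We find a polynomial $\Phi$ with $\|\Phi\|_\infty<1$ and
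$\ev\Phi=DT_2$. The isometry $\Pi x=\sum z^jDT_1^jx$ of $\h$ into $H^2(\h)$
satisfies $\Pi T_1=M_z^*\Pi$. By the commutant lifting theorem
\cite[Thm.~II.2.3]{SNF}, there is a bounded analytic $\Gamma$ with
$\|\Gamma\|_\infty=\|T_2\|$ and $\Pi T_2=M_\Gamma^*\Pi$. Comparing constant
terms shows that $\ev$ sends the function $\Gamma(\bar z)^*$ to $DT_2$. The
Fej\'er means of this function have norm at most $\|T_2\|$, and their images
under $\ev$ tend to $DT_2$. Correcting one of them by Lemma~\ref{lift}(a) gives
$\Phi$.

Note that $\Phi$ does not depend on $n$, and that $\ev\Phi^j=DT_2^j$. Fix $s<1$
bounding both $\|\Phi\|_\infty$ and $\|T_2\|$. Fix $d\ge\max(1,\deg\Phi)$, and
put $l=\lfloor n/2d\rfloor$.

(Step 3.) We construct $G^1$. Let $\tau_\alpha=\Tr[e_\alpha G^0]$, which is
negligible by (\ref{ker}). Dividing $e_\alpha$ by $q$ and using (\ref{goal0}),
we see that $z^n\tau_\alpha$ is analytic. So the part $\tau_\alpha^-$ of its
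Fourier series with negative frequencies has at most $n$ terms, and is
negligible. Define
$$
\rho_\alpha=\tau_\alpha^-+z^n(\tau_\alpha^-)^*,\qquad
A_\alpha=\sum_{j=1}^l\hat e_\alpha(j)\Phi^j,
$$
where $\hat e_\alpha(j)$ are the Taylor coefficients of $e_\alpha$. Then
$\tau_\alpha-\rho_\alpha$ is analytic and negligible. The polynomials
$A_\alpha$ are uniformly bounded and of degree at most $n/2$, so
$\ev(z^nA_\alpha^*)$ is negligible. So is
$De_\alpha(T_2)-\ev A_\alpha=\sum_{j>l}\hat e_\alpha(j)DT_2^j$. By
Lemma~\ref{lift}(b) there are therefore negligible polynomials
$S'_\alpha=z^nS_\alpha'^*$ with
$$
\ev S'_\alpha=De_\alpha(T_2)-\ev\big(A_\alpha+z^nA_\alpha^*+\tau_\alpha-\rho_\alpha\big).
$$
Put $F_\alpha=A_\alpha+z^nA_\alpha^*-\rho_\alpha+S'_\alpha$, and
$$
G^1(z,w)=I-\Tr G^0(z)+\sum_\alpha\overline{e_\alpha(w)}\,F_\alpha(z).
$$
We have $F_\alpha=z^nF_\alpha^*$, and $e_\alpha=z^n\bar e_\alpha$ on
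$\partial W_n$. So $G^1$ is self-adjoint. By Clark's theorem, $\LL1=I$ and
$\LL e_\alpha=\tau_\alpha+F_\alpha$. The latter is analytic, and $\ev$ sends it
to $De_\alpha(T_2)$. This proves (\ref{goal}).

It remains to show that $G^1\ge0$. For $1\le j\le l$, the function $w^j$ is in
$K_\theta\ominus\C$, so $\sum_\alpha\hat e_\alpha(j)\bar e_\alpha=\bar w^j$.
Hence $G^1$ differs negligibly from
$$
I+\sum_{j=1}^l(\bar w^j\Phi^j+w^j\Phi^{*j}),
$$
and so from
$$
(I-w\Phi^*)^{-1}(I-\Phi^*\Phi)(I-\bar w\Phi)^{-1}\ \ge\ \frac{1-s}{1+s}\,I .
$$
Thus $G^1$ is positive for large $n$.
\ep

\section{And\^o's inequality for essentially strict contractions}\label{secmain}

\begin{theorem}\label{main}
Let $T=(T_1,T_2)$ be commuting contractions on a Hilbert space. Suppose that one
of them has essential norm less than $1$ and no eigenvalue of modulus $1$. Then
the following are equivalent.

(a) $q(T)=0$ for some square-free inner toral polynomial $q$.

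(b) There is a distinguished variety $V$ with $\|f(T)\|\le\|f\|_V$ for all
scalar polynomials $f$.

(c) $T$ dilates to the boundary of a distinguished variety.
\end{theorem}

We shall reduce this to Proposition~\ref{strict} by a finite rank perturbation.
A {\em colligation} for $T$ consists of operators $d_r:\h\to\E_r$ with
$d_r^*d_r=I-T_r^*T_r$, for $r=1,2$, and a unitary $U$ on $\E=\E_1\oplus\E_2$ with
$$
U(d_1x,\,d_2T_1x)=(d_1T_2x,\,d_2x),\qquad x\in\h .
$$
Let $P_r$ be the projection onto $\E_r$, and put
$$
\Psi_1(t)=U^*(P_2+tP_1),\qquad\Psi_2(t)=(P_1+tP_2)U .
$$
These commute, and their product is $tI$. They are contractive for $|t|\le1$
and expansive for $|t|\ge1$. We call the colligation {\em algebraic} if some
non-zero polynomial annihilates $\Psi(t)=(\Psi_1(t),\Psi_2(t))$ for all $t$.

Write $\Lambda x=(d_1x,d_2T_1x)$, so that
$\|\Lambda x\|^2=\|x\|^2-\|T_1T_2x\|^2$. For a polynomial $f$,
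\begin{equation}\label{int}
f(\Psi(t))=\sum_jC_jt^j\quad\text{implies}\quad
\Lambda f(T)=\sum_jC_j\Lambda(T_1T_2)^j .
\end{equation}
For $f=z$ and $f=w$ this follows from the definition of $U$, and the general
case follows by induction on the degree.

\begin{lemma}\label{coll}
Suppose $r(T_1)<1$ and $r(T_2)<1$. Then $T$ dilates to the boundary of a
distinguished variety if and only if it has an algebraic colligation.
\end{lemma}

\bp
($\Rightarrow$) Let $(U_1,U_2)$ be a dilation with spectrum in $\partial V_Q$.
Its compression $(S_1,S_2)$ to the closed span of the spaces
$U_1^{*i}U_2^{*j}\h$, $i,j\ge0$, is a commuting pair of co-isometries that
extends $T$ and is annihilated by $Q$. Let $\E_r=\ker S_r$, and let $d_r$ be the
projection onto it. The maps $x\mapsto(d_1x,d_2S_1x)$ and
$x\mapsto(d_1S_2x,d_2x)$ are onto $\E$, and their values have equal norms. So
they determine a colligation for $(S_1,S_2)$, which restricts to one for $T$.

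Let $S=S_1S_2$ and $Q(\Psi(t))=\sum C_jt^j$. By (\ref{int}),
$\sum C_j\Lambda S^j=0$. The map $\Lambda$ vanishes on the range of $S^*$, and so
maps $\ker S$ onto $\E$. Applying the identity to $S^{*i}x$ with $x\in\ker S$
gives $C_i\Lambda x=0$. Hence every $C_i$ is zero.

($\Leftarrow$) Since $\Psi_2=t\Psi_1^{-1}$, some non-zero polynomial $P(\zeta,t)$
satisfies $P(\Psi_1(t),t)=0$. Choose one of least degree $\nu$ in $\zeta$. Then
$I,\Psi_1,\dots,\Psi_1^{\nu-1}$ are linearly independent over $\C(t)$, so their
values are linearly independent for all but finitely many $t$. Thus, with
finitely many exceptions, $P(\cdot,t)$ is the minimal polynomial of $\Psi_1(t)$,
and all its roots are eigenvalues.

Remove from $P(z,zw)$ all factors of the forms $z$, $w$ and $zw-c$, and call the
result $Q$. The removed factors are invertible at $\Psi(t)$ for generic $t$, so
$Q(\Psi(t))=0$. All but finitely many points $(z,w)$ of $Z_Q$ are joint
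eigenvalues of $\Psi(zw)$. Therefore
$Z_Q\subseteq\overline\D{}^2\cup\overline{\mathbb E}{}^2$. If an irreducible
factor of $Q$ involves both variables, then $z$ and $w$ are open maps on its
zero set, and so it is inner toral. The other factors define lines $z=c$ or
$w=c$.

Multiplication by $\Psi_1$ and $\Psi_2$ gives commuting unitaries $M_\Psi$ on
$L^2(\T;\E)$, with spectrum in $Z_Q\cap\T^2$. The map
$Jx=\sum_{j\ge0}\bar t^{\,j}\Lambda(T_1T_2)^jx$ is an isometry into this space,
and (\ref{int}) gives $J^*f(M_\Psi)J=f(T)$. The marginals of the spectral
measure of $Jx$ have Fourier coefficients $\langle T_r^jx,x\rangle$, which tend
to zero. So this measure gives no mass to the lines. We may therefore restrict
$M_\Psi$ to the spectral subspace belonging to the inner toral factors of $Q$.
\ep

\noindent{\sc Proof of Theorem~\ref{main}:}
Clearly (c) implies (b). Taking $f$ to be the defining polynomial of $V$ shows
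that (b) implies (a). Assume (a), and let $T_2$ be the operator in the
hypothesis. For $|\zeta|=1$, the operator $T_2-\zeta$ is injective and Fredholm
of index zero. So $r(T_2)<1$, and hence $r(T_1)<1$.

(Step 1.) We renorm $\h$ to make $T_2$ strict. Let $f$ be a polynomial,
congruent to $\sum f_i(z)w^i$ modulo $q$. The Taylor coefficients of
$\Tr[f\psi_j]=\sum_if_iB_{ij}$ are bounded by $C\|f\|_{L^2(\mu)}$. Since
$\sum\|T_1^j\|<\infty$ and $B$ is invertible on $\D$, it follows that
$\|f(T)\|\le C\|f\|_{L^2(\mu)}$.

Let $H^2(\mu)$ be the closure of the polynomials in $L^2(\mu)$. For $x,y\in\h$,
let $\|x\|_y$ be the norm of the functional $f\mapsto\langle f(T)x,y\rangle$ on
$H^2(\mu)$. This is a bounded Hilbertian seminorm in $x$. The numbers
$\|T_1x\|_y$ and $\|T_2x\|_y$ are the norms of the same functional on $zH^2(\mu)$
and $wH^2(\mu)$, which have codimensions at most $M$ and $N$. So the forms
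$\|x\|_y^2-\|T_rx\|_y^2$ are positive and of finite rank.

Claim: if $\|x\|_y=\|T_2x\|_y$ for all $y$, then $x=0$.

Indeed, $\|T_2^jx\|_y=\|x\|_{T_2^{*j}y}$, so the hypothesis makes
$\|T_2^jx\|_y$ independent of $j$. It tends to zero, so $\|x\|_y=0$. Taking
$f=1$ gives $\langle x,y\rangle=0$ for all $y$.

Put $D_r=(I-T_r^*T_r)^{1/2}$. The operator $D_2^2$ is Fredholm. By the claim,
there are finitely many $y_i$ such that the form
$\sum_i(\|x\|_{y_i}^2-\|T_2x\|_{y_i}^2)$ is positive definite on $\ker D_2$. The
norm $\|x\|'=(\|x\|^2+\sum_i\|x\|_{y_i}^2)^{1/2}$ is an equivalent Hilbert space
norm, and
\begin{equation}\label{def}
\|x\|'^2-\|T_rx\|'^2=\|D_rx\|^2+\|b_rx\|^2
\end{equation}
for some operators $b_r$ into finite dimensional spaces $\mathcal F_r$. The
positive operator $D_2^2+b_2^*b_2$ is Fredholm and injective, hence invertible.
So in the new norm $T_1$ is a contraction and $T_2$ is a strict contraction. By
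Proposition~\ref{strict} and Lemma~\ref{coll}, the renormed pair has a
colligation $(d_r',\E_r',U')$ that is annihilated by a non-zero polynomial $Q$.

(Step 2.) We perturb $U'$ to a colligation for the original norm. By
(\ref{def}), we can identify $d'_rx$ with $D_rx\oplus b_rx$. The closure of
these vectors has finite codimension in
$\overline{D_r\h}\oplus\mathcal F_r$. So, after adding a finite dimensional
summand to $\E'_r$, we obtain a space $\E_r$ containing
$\overline{D_r\h}\oplus\mathcal F_r$. Extend $U'$ by the identity to a unitary
$U''$ on $\E=\E_1\oplus\E_2$.

The formula $U_0(D_1x,D_2T_1x)=(D_1T_2x,D_2x)$ defines an isometry on a closed
subspace $\M$ of $\E$. It agrees with $U''$ when $x$ is in the kernels of $b_1$,
$b_2$, $b_1T_2$ and $b_2T_1$, and hence on a closed subspace $\M_0$ of finite
codimension in $\M$. Now $U''^*U_0$ is the identity on $\M_0$, and maps the
finite dimensional space $\M\ominus\M_0$ isometrically into $\M_0^\perp$. It
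therefore extends to a unitary $Y$ on $\E$ with $Y-I$ of finite rank. Then
$U=U''Y$, with $d_r=D_r$, is a colligation for $T$.

(Step 3.) This colligation is algebraic. Its functions $\Psi_r$ differ from
those of $U'\oplus I$ by polynomials with finite rank coefficients. So all the
coefficients of $Z(t)=Q(\Psi(t))$ have range in one finite dimensional space
$\mathcal F$. The $\C[t]$-module $Z\E[t]$ lies in $\mathcal F[t]$, and so is
finitely generated. It is invariant under $\Psi_1$, which commutes with $Z$. By
the Cayley--Hamilton theorem there is a polynomial $P(\zeta,t)$, monic in
$\zeta$, with $P(\Psi_1(t),t)Z(t)=0$. Thus the non-zero polynomial
$P(z,zw)Q(z,w)$ annihilates $\Psi(t)$, and Lemma~\ref{coll} gives (c).
\ep

{\bf Remark.} Suppose $\dim\h=k<\infty$, and neither matrix has a unimodular
eigenvalue. Through each joint eigenvalue draw the graphs of $k$ automorphisms
of $\D$, with all the graphs distinct. The product of their defining polynomials
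is square-free and inner toral. It annihilates $T$, because a product of $k$
commuting nilpotents on a space of dimension at most $k$ is zero. So (a) holds,
and we recover \cite[Thm.~3.1]{AM}.

\section{The constrained dilation problem}\label{secneg}

\begin{theorem}\label{neg}
Let $q$ be inner toral, not necessarily square-free.

(i) If $q$ has degree one in one of the variables, then every commuting pair of
contractions annihilated by $q$ dilates to $\partial V_q$.

(ii) Otherwise, there is a direct sum $T$ of commuting pairs of $2$-by-$2$
contractions, with $q(T)=0$, $r(T_1)<1$ and $r(T_2)<1$, that has the following
property. For every non-zero polynomial $Q$, there is a polynomial $f$ with
$\|f(T)\|>\|f\|_{Z_Q\cap\overline\D{}^2}$.
\end{theorem}

In case (ii), no non-zero polynomial $Q$ annihilates a commuting isometric lift
of $T$. For it would also annihilate the minimal unitary extension of the lift,
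and this would give $\|f(T)\|\le\|f\|_{Z_Q\cap\T^2}$ for all $f$.

\begin{lemma}\label{disk}
Let $A$ be a matrix with $\|A\|=1$ and $r(A)<1$, and let $b$ be an automorphism
of $\D$. Suppose $Y\subseteq\overline\D{}^2$ is compact, and
$\|f(A,b(A))\|\le\|f\|_Y$ for all polynomials $f$. Then $Y$ contains infinitely
many points of the graph of $b$.
\end{lemma}

\bp
The inequality extends to $f\in\A$. Let $u=(z+b^{-1}(w))/2$. On $\overline\D{}^2$
we have $|u|\le1$, with equality only on the graph of $b$. So if the conclusion
fails, $u(Y)\cap\T$ is finite. Choose a polynomial $h$ that equals $-1$ on this
set and has $h(A)=I$, and let $g(\zeta)=\zeta(1+\vare h(\zeta))$. For small
$\vare>0$ we have $|g|\le1$ on $u(Y)$: near $u(Y)\cap\T$ because
$\operatorname{Re}h<-1/2$ there, and elsewhere because $|\zeta|$ stays away
from $1$. But $g\circ u$ sends $(A,b(A))$ to $(1+\vare)A$.
\ep

\begin{lemma}\label{bal}
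If $q$ is inner toral and $N,M\ge2$, there is an automorphism $b$ of $\D$ such
that $q(z,b(z))$ is not identically zero and has at least two zeros in $\D$,
counting multiplicity.
\end{lemma}

\bp
Only finitely many graphs lie in $Z_q$. If $q$ has a repeated factor $q_1$, take
any other graph through a point of $V_{q_1}$.

If $q$ is square-free, let $V'$ be $V_q$ with its singular points removed. Over
the complement of a finite subset of $\D$, the coordinate $z$ makes $V'$ an
$M$-sheeted covering. So each component of $V'$ meets all but finitely many of
the lines $z=c$, $c\in\D$. The same is true for $w$.

If $V'$ is connected, let $\Sigma$ be the set of pairs of distinct points of
$V'$. If it is not, let $\Sigma$ be the product of two different components. In
both cases $\Sigma$ is connected. It contains a pair with equal first
coordinates, and a pair with equal second coordinates. So it contains a pair
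$(z,w),(z',w')$ for which the hyperbolic distance from $z$ to $z'$ equals that
from $w$ to $w'$. Let $b$ be the automorphism whose graph passes through these
two points.

If the graph lay in $Z_q$, its intersection with $V'$ would be a component of
$V'$ containing both points. This is impossible in the second case, and
contradicts $M\ge2$ in the first.
\ep

\noindent{\sc Proof of Theorem~\ref{neg}:}
(i) Say $M=1$. Then $q=a(z)(w-b(z))$ for a finite Blaschke product $b$, so
$T_2=b(T_1)$. If $U_1$ is a unitary dilation of $T_1$, take $(U_1,b(U_1))$.

(ii) Take $b$ from Lemma~\ref{bal}. By Hurwitz's theorem, there are distinct
rotations $b_k=e^{i\beta_k}b$ such that $q(z,b_k(z))$ has two zeros $z_k,z_k'$,
counting multiplicity, in a fixed compact subset of $\D$. The matrix
$$
A_k=\begin{pmatrix}z_k&\sqrt{(1-|z_k|^2)(1-|z_k'|^2)}\\0&z_k'\end{pmatrix}
$$
has norm one, and $q(A_k,b_k(A_k))=0$. Let $T=\bigoplus_k(A_k,b_k(A_k))$. A
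$2$-by-$2$ contraction $A$ with $r(A)\le s$ has $\|A^j\|\le s^j+js^{j-1}$, so
both spectral radii are less than $1$. If
$\|f(T)\|\le\|f\|_{Z_Q\cap\overline\D{}^2}$ for all $f$, then by
Lemma~\ref{disk} the polynomial $Q$ vanishes on the graph of every $b_k$. So
$Q=0$.
\ep

Example. For $0<t<1$, let
$$
A_t=\begin{pmatrix}t&1-t^2\\0&it\end{pmatrix},\qquad
B_t=\begin{pmatrix}t&i(1-t^2)\\0&-it\end{pmatrix}.
$$
Then $A_t^2=B_t^2$, and both matrices have singular values $1$ and $t^2$. Also
$B_t=b_t(A_t)$, where $b_t$ is the automorphism that fixes $t$ and sends $it$ to
$-it$. These automorphisms are distinct. So for any infinite set of values $t_k$,
the direct sum of the pairs $(A_{t_k},B_{t_k})$ satisfies (\ref{vn}) on no
distinguished variety, although $z^2-w^2$ annihilates it.

With $t_k=1/(k+1)$, this shows that Theorem~\ref{main} fails when both essential
norms are $1$. With $t_k=1-4^{-k}$, both contractions are pure and have trace
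class defect operators. So finite rank cannot be relaxed to trace class in the
theorem of Das and Sarkar, even when an annihilating polynomial is assumed.

\section{The best constant}

We now ask for the weaker inequality
\begin{equation}\label{vnK}
\|f(T)\|\ \le\ K\,\|f\|_V .
\end{equation}

\begin{theorem}\label{eps}
Let $q$ be inner toral.

(i) Suppose $\nabla q$ does not vanish on $\partial V_q$, and let $K>1$. For all
large $n$, (\ref{vnK}) holds with $V=V_q\cup W_n$, for all matrix valued
polynomials $f$ and all commuting contractions $T$ with $q(T)=0$.

(ii) Suppose $\nabla q$ vanishes somewhere on $\partial V_q$. Then there are
commuting contractions $T$ with $q(T)=0$, and $K_0\in(1,\infty]$, such that for
every $K<K_0$ and every distinguished variety $V$, (\ref{vnK}) fails for some
scalar polynomial $f$. If $q$ has a repeated factor, or two branches tangent at
a point of $\T^2$, one can take $K_0=\infty$.
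\end{theorem}

\bp
(i) The hypothesis makes $q$ square-free. Let $\|f\|_V\le1$. Constants below,
including implied ones, depend only on $q$ unless otherwise indicated. The set
$Y=\{(z,w)\in Z_q:|zw|\le1/2\}$ is compact and lies in $s\overline\D{}^2$ for
some $s<1$.

(Step 1.) For $k\le n$, consider the Fej\'er mean
$$
g_k=\sum_{0\le i,j<k}(1-i/k)(1-j/k)\,\hat f(i,j)\,z^iw^j .
$$
We show that
\begin{equation}\label{fej}
\|g_k\|_{\T^2}\le1,\qquad\|f-g_k\|_Y\le C/k .
\end{equation}
Take $R$ from Lemma~\ref{div}. Since $w^n$ divides $\theta$, we have
$\hat R(i,j)=\hat f(i,j)$ for $i,j<n$. By Clark's theorem,
$\int f\,d\sigma_z=R(z,0)$.

Apply these two facts to the functions $w^j$, $j\ge0$, and note also that
$\int\bar w^j\,d\sigma_z=0$ for $0<j<n$. It follows that the probability measure
$d\sigma_z\,dm$ annihilates $z^iw^j$ whenever $i,j>-n$ and $(i,j)\ne(0,0)$. So
$g_k$ is the integral of $f$ against a Fej\'er kernel with respect to this
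measure, which proves the first bound.

For $z\in\T$ and a unit vector $\xi$, Clark's theorem gives
$\|R(z,\cdot)\xi\|_{H^2}\le1$. So all Taylor coefficients of $R$ have norm at
most $1$, whence
$$
\|R-g_k\|_Y\le\sum_{i,j}s^{i+j}(i+j)/k\le C/k .
$$
By (\ref{ker}), $\|R\|_{\T^2}\le C\sqrt n$. On $V_q$ we have $f-R=z^nh$ with
$h\in\A$, so the maximum principle on $V_q$ gives
$\|f-R\|_Y\le C\sqrt n\,s^n$. This proves (\ref{fej}).

(Step 2.) We extend functions from $V_q$. The polynomial $z^Mq(z,t/z)$ has
degree $N+M$ in $z$, and its leading coefficient is a non-zero constant. So for
$t\ne0$ the curve $zw=t$ meets $Z_q$ in $N+M$ points $\lambda_i(t)=(z_i,w_i)$,
counting multiplicity. The power sums of the $z_i$ are polynomials in $t$, and by
symmetry so are those of the $w_i$. Hence $\Tr'h(t)=\sum_ih(\lambda_i(t))$ is a
polynomial whenever $h$ is.

For $t\in\T$, the points $\lambda_i(t)$ lie in $\T^2$. They are distinct, because
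just one branch $\phi$ passes through each point of $\partial V_q$, and
$(z\phi)'\ne0$. By compactness, $|z_i-z_j|\ge\gamma>0$ for $i\ne j$ and all
$t\in\T$. For $\zeta\in\T$, let
$$
\chi_L(\zeta)=\Big|\frac1L\sum_{j=0}^{L-1}\zeta^j\Big|^2=\sum_{|j|<L}c_{|j|}\zeta^j .
$$
Then $\chi_L(1)=1$ and $0\le\chi_L(\zeta)\le\min\{1,\,4L^{-2}|\zeta-1|^{-2}\}$.
For a polynomial $h$ and $(z,w)\in\T^2$, put $t=zw$ and
\begin{align*}
E_Lh(z,w)&=\sum_ih(\lambda_i(t))\,\chi_L(z/z_i)\\
&=c_0\Tr'h(t)+\sum_{j=1}^{L-1}c_j\big(w^{-j}\Tr'[w^jh](t)+z^{-j}\Tr'[z^jh](t)\big).
\end{align*}
Delete from each trace the terms of degree less than $L$ in $t$. What is left is
a polynomial $E_L^+h$ in $z$ and $w$. Cauchy's estimates on $|t|=1/2$ give
$\|E_Lh-E_L^+h\|_{\T^2}\le C_L\|h\|_Y$, where $C_L$ depends only on $L$ and $q$.

(Step 3.) We average over many scales. Fix $\vare\in(0,1)$ and an integer
$J\ge1/\vare$. Choose integers successively with
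$$
L_1\ge1/\vare,\qquad k_j\ge\max\{L_j,\,C_{L_j}/\vare\},\qquad
L_{j+1}\ge k_j/\vare^2 ,
$$
and let $n\ge k_J$. Put
$$
F_j=g_{k_j}+E^+_{L_j}(f-g_{k_j}),\qquad F=\frac1J\sum_{j=1}^JF_j .
$$
Let $\lambda=(z,w)\in\T^2$. Among the points $\lambda_i(zw)$, choose the one that
minimizes $d=|z-z_i|$, and call it $\lambda_*$. The other $z_i$ are at least
$\gamma/2$ from $z$. So by (\ref{fej}),
\begin{equation}\label{loc}
F_j(\lambda)=g_{k_j}(\lambda)+\chi\cdot(f-g_{k_j})(\lambda_*)+O(\vare),
\end{equation}
where $\chi\in[0,1]$ is the value of $\chi_{L_j}$ belonging to $\lambda_*$. In
particular $\|F_j(\lambda)\|\le3+O(\vare)$.

If $d\ge1/(\vare L_j)$, then $\chi\le4\vare^2$. If $d\le\vare/k_j$, then
Bernstein's inequality on the circle $zw=t$ gives
$\|g_{k_j}(\lambda)-g_{k_j}(\lambda_*)\|\le2\vare$, so (\ref{loc}) is within
$O(\vare)$ of a convex combination of $g_{k_j}(\lambda_*)$ and $f(\lambda_*)$. In
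both cases $\|F_j(\lambda)\|\le1+O(\vare)$. The intervals
$(\vare/k_j,\,1/(\vare L_j))$ are disjoint, so at most one $j$ is in neither
case. Therefore $\|F\|_{\T^2}\le1+O(\vare)$, and And\^o's dilation theorem gives
$\|F(T)\|\le1+O(\vare)$.

On $\partial V_q$ we have $d=0$ and $\chi=1$, so $f-F=O(\vare)$ there. Write
$f-F\equiv\sum_{i<M}h_i(z)w^i$ modulo $q$. The roots of $q(z,\cdot)$ are uniformly
separated for $z\in\T$, so Lagrange interpolation gives
$\|h_i\|_\T=O(\vare)$. By von Neumann's inequality $\|(f-F)(T)\|=O(\vare)$.
Hence $\|f(T)\|\le1+O(\vare)$, as required.

(ii) Suppose first that $q$ has a repeated factor $q_1$. Let $T$ be the direct
sum of the pairs
$$
\left(zI,\ \begin{pmatrix}w&1-|w|^2\\0&w\end{pmatrix}\right)
$$
over an infinite sequence of distinct points $(z,w)$ in $V_{q_1}$. Then $q(T)=0$.
If (\ref{vnK}) held on $V_Q$, with $Q$ square-free and inner toral, we would have
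$Q(T)=0$. Then $Q$ and $Q_w$ would have infinitely many common zeros, which is
impossible.

Now let $q$ be square-free. After a rotation, two of its branches
$\phi_1,\phi_2$ pass through $(1,1)$. Let $a_i=\phi_i'(1)>0$. Let $T$ be the
direct sum, over a sequence $s\uparrow1$, of the pairs
$$
T^{(s)}=\left(sI,\ \begin{pmatrix}\phi_1(s)&\sqrt{(1-|\phi_1(s)|^2)(1-|\phi_2(s)|^2)}\\
0&\phi_2(s)\end{pmatrix}\right).
$$
These are contractions annihilated by $q$. Suppose (\ref{vnK}) holds on $V_Q$ for
polynomials, and hence for functions in $\A$. Enlarging the variety, we may assume
that $q$ divides the square-free polynomial $Q$.

Let $\phi_1,\phi_2,\phi_3,\dots$ be the branches of $Q$ near $z=1$, and let
$\eta_1=1$, $\eta_2=-1$, and $\eta_i=0$ for $i>2$. The Lagrange polynomial in $w$
with value $\eta_i$ at $\phi_i(z)$ has coefficients meromorphic at $z=1$. Clearing
the poles and truncating the Taylor series, we get a polynomial $P$ and an
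integer $k$ with
$$
P(z,\phi_i(z))=(1-z)^k\big(\eta_i+O(1-z)\big).
$$
With $y=1-s$, define $f_s\in\A$ by
$$
f_s=\frac{P(z,w)}{(1-z)^k}\cdot\left(\frac{1-z}{1-z+y^2}\right)^k
\frac{\sqrt y}{1-z+\sqrt y}\,.
$$
The product of the last two factors has modulus at most $1$ on $\overline\D$. As
$s\to1$, it tends to $0$ uniformly outside each neighborhood of $1$, and its value
at $z=s$ tends to $1$. So $\|f_s\|_{V_Q}\le1+o(1)$, and
$f_s(s,\phi_i(s))\to\eta_i$.

The diagonal entries of $f_s(T^{(s)})$ therefore tend to $1$ and $-1$, and the
modulus of its corner entry tends to $4\sqrt{a_1a_2}/|a_1-a_2|$. Taking norms, we
get
$$
K\ \ge\ K_0:=\frac{\sqrt{a_1}+\sqrt{a_2}}{|\sqrt{a_1}-\sqrt{a_2}|}\ >\ 1 ,
$$
and $K_0=\infty$ if $a_1=a_2$.
\ep

{\bf Remark.} The obstruction at a singular point of a square-free $q$ disappears
if $r(T_2)<1$. In the norm $(\|x\|^2+\vare\sum_{j\ge0}\|T_2^jx\|^2)^{1/2}$, the
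operator $T_2$ is a strict contraction and $T_1$ is still a contraction. So
Proposition~\ref{strict} gives (\ref{vnK}) for every $K>1$, with $V$ depending
on $K$.

\medskip
Theorem~\ref{eps} does not determine the best constant when branches cross
transversally on the torus.

\begin{question}
If $q$ is square-free and no two of its branches are tangent on $\T^2$, what is
the infimum of the constants $K$ for which some distinguished variety gives
(\ref{vnK}) for all commuting contractions annihilated by $q$?
\end{question}

The counterexamples in Section~\ref{secneg} force infinitely many different
curves into every algebraic spectral set.

\begin{question}
Suppose a square-free inner toral polynomial annihilates $T$, and (\ref{vn})
holds for scalar polynomials on some distinguished variety. If both essential
norms are $1$, must $T$ dilate to the boundary of a distinguished variety?
\end{question}

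\begin{thebibliography}{99}
\bibitem{AKM} J. Agler, G. Knese and J. E. McCarthy, Algebraic pairs of
isometries, {\em J. Operator Theory} 67 (2012), 215--236.
\bibitem{AM03} J. Agler and J. E. McCarthy, Norm preserving extensions of
holomorphic functions from subvarieties of the bidisk, {\em Ann. of Math.} 157
(2003), 289--312.
\bibitem{AM} J. Agler and J. E. McCarthy, Distinguished varieties, {\em Acta
Math.} 194 (2005), 133--153.
\bibitem{An} T. And\^o, On a pair of commutative contractions, {\em Acta Sci.
Math. (Szeged)} 24 (1963), 88--90.
\bibitem{BCL} C. A. Berger, L. A. Coburn and A. Lebow, Representation and index
theory for $C^*$-algebras generated by commuting isometries, {\em J. Funct.
Anal.} 27 (1978), 51--99.
\bibitem{Cl} D. N. Clark, One dimensional perturbations of restricted shifts,
{\em J. Analyse Math.} 25 (1972), 169--191.
\bibitem{DS} B. K. Das and J. Sarkar, Ando dilations, von Neumann inequality, and
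distinguished varieties, {\em J. Funct. Anal.} 272 (2017), 2114--2131.
\bibitem{DSS} B. K. Das, J. Sarkar and S. Sarkar, Factorizations of contractions,
{\em Adv. Math.} 322 (2017), 186--200.
\bibitem{DSau} B. K. Das and H. Sau, Pure inner functions, distinguished
varieties and toral algebraic commutative contractive pairs, {\em Proc. Amer.
Math. Soc.} 152 (2024).
\bibitem{DJM} M. A. Dritschel, M. T. Jury and S. McCullough, Dilations and
constrained algebras, arXiv:1305.4272.
\bibitem{Kn} G. Knese, Polynomials defining distinguished varieties, {\em Trans.
Amer. Math. Soc.} 362 (2010), 5635--5655.
\bibitem{PT} S. Pal and N. Tomar, The toral contractions and
$\Gamma$-distinguished $\Gamma$-contractions, arXiv:2204.08380.
\bibitem{JS} J. Sarkar, in {\em A compendium of research in operator algebras and
operator theory}, arXiv:2512.20979.
\bibitem{SS} S. Sarkar, Pairs of commuting pure contractions and isometric
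dilation, {\em J. Operator Theory} 92 (2024), 49--76; arXiv:2105.03051.
\bibitem{SNF} B. Sz.-Nagy and C. Foia\c{s}, {\em Harmonic Analysis of Operators
on Hilbert Space}, North-Holland, Amsterdam, 1970.
\end{thebibliography}

\end{document}
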